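\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fBM}{f_{\mathrm{BM}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Real}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Strict physicality with unequal elastic constants]{Strict physicality in the three-dimensional Ball--Majumdar model of liquid crystals with unequal elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--de Gennes energy with three elastic constants and the singular Ball--Majumdar potential in three dimensions. Beyond the one-constant approximation the maximum principle fails, and it has been an open problem whether the eigenvalues of the order parameter stay away from the ends of their physical range. We prove that they do if $-4/3<(L_2+L_3)/L_1<14$, that is, if the ratio of the splay and twist moduli lies between $1/3$ and $8$. This holds up to the boundary for every equilibrium, and at every positive time for the gradient flow. In particular, these solutions are smooth. The proof localizes a singular entropy inequality with the Newton kernel. For all larger ratios we exclude every unphysical state except perfect alignment. An example shows that ellipticity and convexity alone do not imply such results.
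\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal is described at each point by a probability density $\rho$ of molecular orientations on the sphere $S^2$, which we equip with its normalized measure $d\omega$. The Landau--de Gennes theory retains only the second moment
\begin{equation}\label{moment}
Q=\int_{S^2}\big(\omega\otimes\omega-\tfrac13 I\big)\rho(\omega)\,d\omega .
\end{equation}
This tensor lies in the space $\cS$ of symmetric traceless $3\times3$ matrices, and more precisely in the bounded open convex set of \emph{physical states}
\[
\cD=\{Q\in\cS:\ d(Q)>0\},\qquad d(Q)=\lambda_{\min}(Q)+\tfrac13 .
\]
Following Katriel, Kventsel, Luckhurst and Sluckin \cite{KKLS}, Ball and Majumdar \cite{BM} built this constraint into the energy by means of the entropy
\[
\fBM(Q)=\min\Big\{\int_{S^2}\rho\log\rho\,d\omega:\ \rho\text{ is a probability density satisfying \eqref{moment}}\Big\},
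\]
which is convex and tends to infinity logarithmically at $\pa\cD$.

We combine a potential $f$ of this kind with the elastic energy density
\begin{equation}\label{elastic}
\tfrac12\big(L_1\,\pa_kQ_{ij}\pa_kQ_{ij}+L_2\,\pa_jQ_{ij}\pa_kQ_{ik}+L_3\,\pa_jQ_{ik}\pa_kQ_{ij}\big),\qquad L_1>0,
\end{equation}
on a three-dimensional domain $\Omega$. The expressions multiplying $L_2$ and $L_3$ differ by a null Lagrangian. For Dirichlet or periodic boundary conditions, the energy can therefore be normalized to
\begin{equation}\label{energy}
\int_\Omega\Big(\frac12|\na Q|^2+\frac A2|\Div Q|^2+f(Q)-\frac\kappa2|Q|^2\Big)dx,\qquad A=\frac{L_2+L_3}{L_1}.
\end{equation}
Its equilibria and its gradient flow solve, respectively,
\begin{align}
-\cL Q+f'(Q)&=\kappa Q,\label{stat}\\
\pa_tQ-\cL Q+f'(Q)&=\kappa Q.\label{flow}
\end{align}
Here $\cL=\Delta+A\,R(\na)$, and
\[
R(\xi)N=\tfrac12(N\xi\otimes\xi+\xi\otimes N\xi)-\tfrac13(\xi\cdot N\xi)I,\qquad \xi\in\R^3,\ N\in\cS.
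\]
The operator $\cL$ is strongly elliptic exactly when $A>-3/2$.

Finite energy forces $Q\in\cD$ almost everywhere. A solution is \emph{strictly physical} if $d(Q)\ge\delta>0$ everywhere. This is the property needed for regularity, since $f'$ is unbounded near $\pa\cD$. For $A=0$ it follows from the maximum principle applied to $f(Q)$. Its extension to unequal elastic constants is an open problem; see Ball's survey \cite{Ball}. We solve it for $-4/3<A<14$, for both \eqref{stat} and \eqref{flow}. In terms of the Frank constants this range is $1/3<K_1/K_2<8$ (see the Appendix), while $K_1/K_2$ is about $2$ for standard thermotropic nematics \cite{dGP}.

Our first estimate resembles one used by Daus, Mili\v si\'c and Zamponi \cite{DMZ} for a biofilm model, which builds on \cite{Ju}. There, too, the solution of a strongly coupled system must avoid the boundary of a convex set without the help of a maximum principle. They turn the singularity into a source of estimates. Testing with the entropy variable produces a singular dissipation, and this makes a negative power of the distance to saturation integrable. For our problem the entropy variable is $f'(Q)-f'(Q_D)$, where $Q_D$ is the boundary datum. The dissipation is $f''(Q)[\na Q,\na Q]$, and for the Ball--Majumdar potential the analogous bound is
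\begin{equation}\label{sing}
\int_\Omega d(Q)^{-2}dx\le C .
\end{equation}
As in \cite{DMZ}, this excludes saturation only almost everywhere.

To reach a given point $x_0$, we weight the entropy inequality with the Newton kernel. Formally,
\begin{equation}\label{formal}
4\pi f(Q(x_0))+\int\frac{f''(Q)[\na Q,\na Q]}{|x-x_0|}\,dx+\int\frac{\cL Q\cdot\Delta Q}{|x-x_0|}\,dx\le C .
\end{equation}
For $A\ne0$ the product $\cL Q\cdot\Delta Q$ has no sign, which is why the maximum principle fails. We show that its weighted integral nevertheless has one.

\subsection{State of the art}
In the one-constant case, strict physicality is due to Ball and Majumdar for minimizers \cite{Ball,BM}, and to Wilkinson \cite{Wi} for a time-dependent model. In two dimensions, Bauman and Phillips \cite{BP1,BP2} treated minimizers with unequal constants.

In three dimensions with $A\neq0$, the results known to us bound the size of the contact set $\{Q\in\pa\cD\}$. Evans, Kneuss and Tran \cite{EKT} proved partial regularity of minimizers. Geng and Tong \cite{GT} obtained higher interior regularity and bounds on the Hausdorff dimension of the contact set. They showed that this set is empty if $f$ blows up like a sufficiently high power, which is not the case for $\fBM$. Liu, Lu and Xu \cite{LLX} studied \eqref{flow} on the torus for small anisotropy. They proved strict physicality after a sufficiently large time, and estimated the size of the contact set before that time. In our range of $A$ we show that all these contact sets are empty, however slowly $f$ blows up.

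Positivity of an operator with respect to a singular weight is a method of Maz'ya; see \cite{LM} for the Lam\'e system. Explicit weighted estimates through spherical harmonics go back to Cordes and Koshelev \cite{Ko}. For the flow we also use the substitution by which Cialdea and Maz'ya study $L^p$-dissipativity \cite{CM}.

\subsection{Mathematical assumptions}
The following hypotheses hold throughout.
\begin{itemize}
\item[(H1)] Either $\Omega\subset\R^3$ is a bounded domain with $C^\infty$ boundary and $Q_D\in C^\infty(\overline\Omega;\cD)$, or $\Omega$ is a flat three-dimensional torus. In the second case we set $Q_D=0$ and $H^1_0=H^1$.
\item[(H2)] $A>-3/2$ and $\kappa\ge0$.
\item[(H3)] $f\in C^\infty(\cD)$ is convex and nonnegative, and $f(Q)\to\infty$ as $Q\to\pa\cD$. We put $f=+\infty$ outside $\cD$.
\end{itemize}
Positive multiples of $\fBM$ satisfy (H3). Moreover, the minimizing density in the definition of $\fBM(Q)$ is proportional to $\exp(\omega\cdot B\omega)$ with $B=\fBM'(Q)$; see \cite{BM,FRSZ}.

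We write $\|\cdot\|_p$ for the $L^p$ norm and set
\[
a(U,V)=\int_\Omega(\na U\cdot\na V+A\Div U\cdot\Div V)\,dx,\qquad
\varphi(Q)=\frac12a(Q,Q)+\int_\Omega f(Q)\,dx .
\]
The functional $\varphi$ is defined in this way on $Q_D+H^1_0(\Omega;\cS)$, and as $+\infty$ on the rest of $L^2(\Omega;\cS)$. By \eqref{coercive} below, it is convex and lower semicontinuous. Let $\pa\varphi$ be its subdifferential in $L^2$.

An \emph{equilibrium} is a function $Q$ with $\kappa Q\in\pa\varphi(Q)$. Every global or $H^1$-local minimizer of \eqref{energy} is an equilibrium, as one sees by comparing $Q$ with $Q+t(P-Q)$ and letting $t\downarrow0$.

Let $Q^0:\Omega\to\overline\cD$ be measurable. Such functions form the closure of the domain of $\varphi$. By \cite[Theorem 3.6 and Proposition 3.12]{Br}, there is a unique
$Q\in C([0,\infty);L^2)\cap H^1_{\rm loc}((0,\infty);L^2)$ with $Q(0)=Q^0$ and
\begin{equation}\label{flow.sub}
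\kappa Q(t)-\pa_tQ(t)\in\pa\varphi(Q(t))\quad\text{for a.e. }t>0 .
\end{equation}
We call it the solution of \eqref{flow}. Since $\cD$ is bounded, the same theorem gives
\begin{equation}\label{brezis}
\int_0^1t\,\|\pa_tQ\|_2^2\,dt\le C,\qquad\text{with $C$ independent of }Q^0 .
\end{equation}

\subsection{Structure of the paper}
Section~\ref{sec.main} states three theorems. Section~\ref{sec.aux} collects the inequalities on which they rest, and Sections~\ref{sec.stat}--\ref{sec.large} prove them in turn. The Appendix relates $A$ to the Frank constants and exhibits a convex problem in which contact does occur.

\section{Main results}\label{sec.main}

We begin with the stationary problem.

\begin{theorem}[Strict physicality of equilibria]\label{thm.stat}
Let $-4/3<A<14$. There exists $\delta>0$, depending only on $\Omega,Q_D,A,\kappa,f$, such that every equilibrium $Q$ belongs to $C^\infty(\overline\Omega)$ and satisfies
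\[
-\tfrac13+\delta\le\lambda_{\min}(Q(x))\le\lambda_{\max}(Q(x))\le\tfrac23-2\delta\qquad\text{for all }x\in\overline\Omega .
\]
\end{theorem}

The sign of the last term in \eqref{formal} comes from Lemma~\ref{lem.weight}. After a Mellin transform in $|x|$, the weight only modifies the coupling between spherical harmonics of degrees $l$ and $l+2$, and the modification is of order $l^{-2}$. This accounts for the wide range of $A$.

The next theorem shows that the flow detaches from $\pa\cD$ instantly, uniformly in the initial datum.

\begin{theorem}[Strict physicality of the gradient flow]\label{thm.flow}
Let $-4/3<A<14$ and $t_0>0$. There exists $\delta>0$ such that, for every measurable $Q^0:\Omega\to\overline\cD$, the solution of \eqref{flow} is smooth on $(0,\infty)\times\overline\Omega$ and
\[
d(Q(t,x))\ge\delta\qquad\text{for all }t\ge t_0,\ x\in\overline\Omega .
\]
\end{theorem}

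Here we apply the stationary estimate at each time, with $\pa_tQ$ as a source. This requires a bound on $\pa_tQ$ in $L^p$ for some $p>3$, which follows from Lemma~\ref{lem.p} and the monotonicity of $f'$.

Our last theorem has no upper bound on the anisotropy.

\begin{theorem}[Arbitrarily large anisotropy]\label{thm.large}
Let $A\ge0$ and let $f$ be a positive multiple of $\fBM$. Every equilibrium $Q$ is continuous, and at each point $x$ either $Q(x)\in\cD$ or $Q(x)=e\otimes e-\frac13I$ for a unit vector $e$. The same holds for the solution of \eqref{flow} at almost every time.
\end{theorem}

The proof uses a weighted version of \eqref{sing}. At any other contact point $x_0$, both $d(Q)^{-1}|x-x_0|^{-2}$ and $d(Q)|x-x_0|^{-4}$ would be locally integrable, which is impossible.

These results do not cover all elastic constants. We do not exclude perfect alignment for $A\ge14$. Nor do we treat the interval $-3/2<A\le-4/3$, or elastic energies with a cubic term. Proposition~\ref{prop.example} shows that a proof for the remaining values of $A$ must use more than ellipticity and convexity.

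\section{Auxiliary results}\label{sec.aux}

The symbol $R(\xi)$ is symmetric on $\cS$, and $N\cdot R(\xi)N=|N\xi|^2$. For $|\xi|=1$, let $E_0,E_1,E_2$ be the orthogonal projections onto
\[
\R\,(\xi\otimes\xi-\tfrac13I),\qquad\{\xi\otimes b+b\otimes\xi:\ b\perp\xi\},\qquad\{N\in\cS:\ N\xi=0\}.
\]
These spaces have dimensions $1,2,2$, and
\begin{equation}\label{spec}
R(\xi)=\tfrac23E_0+\tfrac12E_1 .
\end{equation}
By Plancherel's theorem,
\begin{equation}\label{coercive}
a(U,U)\ge a_*\|\na U\|_2^2\quad\text{for }U\in H^1_0,\qquad a_*=\min\{1,1+\tfrac23A\}>0 .
\end{equation}

\begin{lemma}[Positivity with the Newton weight]\label{lem.weight}
Let $p>3$ and let $U\in W^{2,p}(\R^3;\cS)$ have compact support. Then
\begin{equation}\label{weight1}
-\frac1{14}\int\frac{|\Delta U|^2}{|x|}\,dx\le\int\frac{R(\na)U\cdot\Delta U}{|x|}\,dx\le\frac{31}{42}\int\frac{|\Delta U|^2}{|x|}\,dx .
\end{equation}
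In particular, for $-4/3<A<14$ there is $c_A>0$ such that
\begin{equation}\label{weight2}
\int\frac{\cL U\cdot\Delta U}{|x|}\,dx\ge c_A\int\frac{|\Delta U|^2}{|x|}\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $|x|^{-1}\in L^{p/(p-2)}_{\rm loc}$, we may assume that $U\in C_c^\infty$. Write $x=r\omega$ and $D=r\pa_r$. Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$, acting on each matrix entry. Terms with a negative index are understood to vanish.

\emph{Polar form of the operators.} If $H$ is a homogeneous harmonic polynomial of degree $l$, then $x_kH-r^2\pa_kH/(2l+1)$ is harmonic. Hence, for a spherical harmonic $Y$ of degree $l$,
\begin{equation}\label{grad}
\pa_k\big(v(r)Y\big)=r^{-1}\big[(D-l)v\;\Pi_{l+1}+(D+l+1)v\;\Pi_{l-1}\big](\omega_kY).
\end{equation}
Applying \eqref{grad} twice gives, for $\cS$-valued $Y$,
\begin{align*}
r^2R(\na)(vY)=\big[&(D-l)(D-l-2)v\;\Pi_{l+2}+(D-l)(D+l+1)v\;\Pi_l\\
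&+(D+l+1)(D+l-1)v\;\Pi_{l-2}\big](R(\omega)Y),
\end{align*}
while $r^2\Delta(vY)=(D-l)(D+l+1)v\;Y$.

\emph{Mellin transform.} The $L^2(S^2)$-valued functions
\[
F(s)=\int_0^\infty r^{2-s}\Delta U(r\,\cdot)\frac{dr}r,\qquad G(s)=\int_0^\infty r^{2-s}R(\na)U(r\,\cdot)\frac{dr}r
\]
are holomorphic for $\Real s<2$. Put $F_l=\Pi_lF$, and let $R$ also denote multiplication by $R(\omega)$. For $\Real s<0$ we can integrate by parts, which replaces $D$ by $s$. The formulas above then give
\begin{equation}\label{mellin}
\Pi_lG=\Pi_lR\big(F_l+\mu_{l-2}F_{l-2}+\mu_l^{-1}F_{l+2}\big),\qquad\mu_l=\frac{s-l-2}{s+l+1}.
\end{equation}
By meromorphic continuation, \eqref{mellin} also holds on the line $\Real s=1$. On this line $\frac{l+1}{l+2}\le|\mu_l|\le1$, so
\begin{equation}\label{mu}
0\le|\mu_l|+|\mu_l|^{-1}-2\le\frac1{(l+1)(l+2)} .
\end{equation}
By Plancherel's theorem in the variable $\log r$, the two integrals occurring in \eqref{weight1} are the same positive multiple of the integrals of $\|F\|^2$ and $\Real\langle G,F\rangle$ over this line. Here the norm and the scalar product are those of $L^2(S^2)$. It thus suffices to compare these two quantities for a fixed $s$ with $\Real s=1$.

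\emph{Comparison with the symbol.} Choose numbers $\zeta_l$ of modulus one with $\zeta_l\overline{\zeta_{l+2}}=\mu_l/|\mu_l|$. Set $H_l=\zeta_lF_l$, $H=\sum_lH_l$ and $h_l=\|H_l\|$. The operator $R$ is self-adjoint and couples the degree $l$ only to $l$ and $l\pm2$. Therefore \eqref{mellin} yields
\begin{equation}\label{compare}
\Real\langle G,F\rangle=\langle RH,H\rangle+\sum_{l\ge0}\big(|\mu_l|+|\mu_l|^{-1}-2\big)\Real\langle RH_l,H_{l+2}\rangle .
\end{equation}
By \eqref{spec}, the first term lies between $0$ and $\frac23\|F\|^2$, and
\[
|\langle RH_l,H_{l+2}\rangle|=|\langle(R-\tfrac13)H_l,H_{l+2}\rangle|\le\tfrac13h_lh_{l+2}.
\]
For $l=0$ this can be improved. The mean of $(R(\omega)-\frac13)^2$ over $S^2$ commutes with rotations, which act irreducibly on $\cS$. Taking the trace, we find that this mean is $\frac15(\frac19+\frac2{36}+\frac29)=\frac7{90}$ times the identity. Since $H_0$ is constant, $\|(R-\frac13)H_0\|^2=\frac7{90}h_0^2$.

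In view of \eqref{mu}, the modulus of the sum in \eqref{compare} is at most $\sum_lb_lh_lh_{l+2}$, where
\[
b_0^2=\frac7{360},\qquad b_l=\frac1{3(l+1)(l+2)}\quad(l\ge1).
\]
We use Young's inequality in the form
\[
b_0h_0h_2\le\frac{h_0^2}{14}+\frac{49\,h_2^2}{720},\qquad b_2h_2h_4\le\frac{h_2^2}{300}+\frac{h_4^2}{16},
\]
and $b_lh_lh_{l+2}\le\frac12b_l(h_l^2+h_{l+2}^2)$ for all other $l$. The total coefficient of $h_2^2$ is $\frac{257}{3600}<\frac1{14}$, and that of $h_4^2$ is $\frac1{16}+\frac1{180}<\frac1{14}$. For $l\notin\{0,2,4\}$, the coefficient of $h_l^2$ is at most $\frac1{36}+\frac1{120}$. Hence the sum is bounded by $\frac1{14}\|F\|^2$.

Since $\frac23+\frac1{14}=\frac{31}{42}$, this proves \eqref{weight1}. Inequality \eqref{weight2} follows because $\frac43\cdot\frac{31}{42}<1$.
\end{proof}

\begin{lemma}[Dissipativity in $L^p$]\label{lem.p}
Let $-4/3<A<14$. There exists $p\in(3,6]$ such that $a(v,|v|^{p-2}v)\ge0$ for all $v\in H^1_0\cap L^\infty(\Omega;\cS)$.
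\end{lemma}

\begin{proof}
For $X=(X_1,X_2,X_3)\in\cS^3$, let $\cE(X)=|X|^2+A|\sum_kX_ke_k|^2$, so that $a(U,U)=\int\cE(\na U)\,dx$. Put $\theta=1-2/p$ and $U=|v|^{p/2-1}v\in H^1_0$. Define $Z_k=(\pa_k|U|)\,U/|U|$ where $U\ne0$, and $Z=0$ elsewhere. Then $Z\cdot\na U=|Z|^2$. On $\{U\neq0\}$ we have
\[
\na v=|U|^{-\theta}(\na U-\theta Z),\qquad\na(|v|^{p-2}v)=|U|^{\theta}(\na U+\theta Z),
\]
and on $\{U=0\}$ all these gradients vanish almost everywhere. Consequently
\[
a(v,|v|^{p-2}v)=\int_\Omega\big(\cE(\na U)-\theta^2\cE(Z)\big)dx .
\]
As $\theta^2\to1/9$ for $p\to3$, it is enough to show that $\int\cE(Z)\le K\int\cE(\na U)$ with a constant $K=K(A)<9$.

If $A\le0$, then $\cE(Z)\le|Z|^2\le|\na U|^2$. By \eqref{coercive} we can take $K=(1+\frac23A)^{-1}<9$.

If $0<A<14$, write $\cE(X)=X\cdot TX$ with $T$ symmetric. Since $|X_ke_k|^2\le\frac23|X_k|^2$, we have $1\le T\le1+2A\le29$. The Kantorovich and Cauchy--Schwarz inequalities give
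\[
(Z\cdot TZ)(Z\cdot T^{-1}Z)\le K|Z|^4=K(Z\cdot\na U)^2\le K(Z\cdot T^{-1}Z)\,\cE(\na U)
\]
with $K=30^2/(4\cdot29)<9$.
\end{proof}

\begin{lemma}[Behavior of the entropy variable near $\pa\cD$]\label{lem.BM}
For $Q\in\cD$,
\begin{equation}\label{BM}
d(Q)^{-1}\le3+4|\fBM'(Q)| .
\end{equation}
Suppose that the smallest eigenvalue of $Q_*\in\pa\cD$ is simple, with unit eigenvector $n$, and let $N=n\otimes n-\frac13I$. Then $\fBM'(Q)/|\fBM'(Q)|\to-N/|N|$ as $Q\to Q_*$.
\end{lemma}

\begin{proof}
Let $B=\fBM'(Q)$, and let $\rho$ be the minimizing density, which is proportional to $e^{\omega\cdot B\omega}$. By reflection symmetry, $Q$ is diagonal in an orthonormal eigenbasis of $B$. So $B$ has a unit eigenvector $m$ with $\int(m\cdot\omega)^2\rho\,d\omega=d(Q)$. The spherical Laplacian of $(m\cdot\omega)^2$ is $2-6(m\cdot\omega)^2$. Integrating by parts on $S^2$, we obtain
\[
2-6d(Q)=-4\int_{S^2}(m\cdot\omega)^2\,(m\cdot Bm-\omega\cdot B\omega)\,\rho\,d\omega\le8|B|\,d(Q),
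\]
which is \eqref{BM}.

In particular, $|B|\to\infty$ as $Q\to Q_*$. Convexity gives $B\cdot(P-Q)\le\fBM(P)$ for every $P\in\cD$. Hence every limit of $B/|B|$ is an outer unit normal of $\cD$ at $Q_*$. The function $d$ is smooth near $Q_*$, with gradient $N$ at $Q_*$. The only such normal is therefore $-N/|N|$.
\end{proof}

\section{Proof of Theorem~\ref{thm.stat}}\label{sec.stat}

We prove an estimate with a general source, which will also serve for the flow. Interior and periodic $H^2$ bounds of the type in part (i) are known \cite{GT,LLX}. We include a proof that is valid up to the boundary.

\begin{proposition}[Bounds for the singularity]\label{prop.main}
Let $g\in\pa\varphi(Q)$ and $\gamma=1+\|g\|_2$.
\begin{itemize}
\item[(i)] We have $Q\in\cD$ and $-\cL Q+f'(Q)=g$ almost everywhere, and
\[
\|Q\|_{H^2}+\|f'(Q)\|_2\le C\gamma .
\]
\item[(ii)] If $-4/3<A<14$ and $\|g\|_p\le M$ for some $p>3$, then $f(Q(x))\le C$ for all $x\in\overline\Omega$. This constant depends only on $\Omega,Q_D,A,f,p,M$.
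\end{itemize}
\end{proposition}

For the Ball--Majumdar potential, part (i) and \eqref{BM} give \eqref{sing}.

\begin{proof}
\textbf{Step 1: regularization.} Let
\[
f_\eps(P)=\min_{P'\in\cS}\Big(f(P')+\frac{|P-P'|^2}{2\eps}\Big)
\]
be the Moreau--Yosida approximation. It is convex, its gradient is Lipschitz, and $0\le f_\eps\uparrow f$ as $\eps\downarrow0$. The minimum is attained at $J_\eps P=(I+\eps f')^{-1}P\in\cD$, and $f_\eps'=f'\circ J_\eps$. So $f_\eps$ is smooth, and $f_\eps''(P)\le f''(J_\eps P)$. Moreover $f(J_\eps P)\le f(P)$, and the sublevel sets of $f$ are compact in $\cD$. Hence, on compact subsets of $\cD$, the functions $f_\eps'$ and $f_\eps''$ are bounded uniformly in $\eps$, and $f_\eps'\to f'$ uniformly.

Since $g\in\pa\varphi(Q)$, the function $Q$ is the unique minimizer of
\begin{equation}\label{aux}
P\mapsto\varphi(P)+\frac12\|P-Q\|_2^2-\int_\Omega g\cdot P\,dx .
\end{equation}
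Let $Q_\eps\in Q_D+H^1_0$ minimize \eqref{aux} with $f$ replaced by $f_\eps$. Comparison with $Q_D$, together with \eqref{coercive} and $|Q|\le1$, gives
\begin{equation}\label{H1}
\|Q_\eps\|_{H^1}^2+\int_\Omega f_\eps(Q_\eps)\,dx\le C\gamma^2 .
\end{equation}
The Euler--Lagrange equation is
\begin{equation}\label{EL}
-\cL Q_\eps+f_\eps'(Q_\eps)=g_\eps,\qquad g_\eps=g+Q-Q_\eps .
\end{equation}
By linear elliptic regularity, $Q_\eps\in H^2(\Omega)\subset L^\infty(\Omega)$. If $g\in L^p$ with $p<\infty$, then also $Q_\eps\in W^{2,p}_{\rm loc}(\Omega)$. All constants below are independent of $\eps$.

\medskip
\textbf{Step 2: entropy inequality.} The entropy variable $w=f_\eps'(Q_\eps)-f_\eps'(Q_D)$ belongs to $H^1_0$. Let $X$ be a smooth vector field on $\overline\Omega$, viewed as a first-order operator, with formal adjoint $X^*=-X-\Div X$. Then
\[
\int_\Omega w\cdot X^*XQ_\eps\,dx=\int_\Omega f_\eps''(Q_\eps)[XQ_\eps,XQ_\eps]\,dx-\int_\Omega X\big(f_\eps'(Q_D)\big)\cdot XQ_\eps\,dx .
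\]
Put $U=Q_\eps-Q_D$ and $\Gamma=\gamma(\gamma+\|U\|_{H^2})$. By \eqref{H1} and \eqref{EL}, both $w-\cL U$ and $X^*XQ_\eps+X^2U$ have $L^2$ norm at most $C\gamma$. Therefore
\begin{equation}\label{entropy}
\int_\Omega\cL U\cdot X^2U\,dx+\int_\Omega f_\eps''(Q_\eps)[XQ_\eps,XQ_\eps]\,dx\le C_X\Gamma .
\end{equation}
The second integral is nonnegative.

Suppose first that $X$ is tangent to $\pa\Omega$. Then $XU\in H^1_0$, and
\[
\int_\Omega\cL U\cdot X^2U\,dx\ge a(XU,XU)-C_X\|U\|_{H^2}\|U\|_{H^1}.
\]
For smooth $U$ vanishing on $\pa\Omega$, this follows by integrating by parts twice, since $[X,\cL]$ has order two. The general case follows by density. Together with \eqref{coercive} and \eqref{entropy}, it gives $\|\na XU\|_2^2\le C_X\Gamma$.

Next, let $\nu$ be a smooth extension of the unit normal to $\overline\Omega$, with $\nu=0$ on the torus. Put $X_0=\nu\cdot\na$. The fields $X_j=\pa_j-\nu_jX_0$, $j=1,2,3$, are tangent to $\pa\Omega$. Hence $z=|\na U|+\sum_{j=1}^3|\na X_jU|$ satisfies $\|z\|_2^2\le C\Gamma$. We have the pointwise bound
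\[
|\pa_i\pa_jU-\nu_i\nu_jX_0^2U|\le Cz .
\]
Since $|\nu|^2+AR(\nu)\ge a_*|\nu|^2$, it follows that
\[
\cL U\cdot X_0^2U\ge a_*|\nu|^2|X_0^2U|^2-Cz\,(|\na^2U|+z)\ge c|\na^2U|^2-Cz^2 .
\]
Now \eqref{entropy} with $X=X_0$ gives $\|U\|_{H^2}^2\le C\Gamma$. With \eqref{EL}, we conclude that
\begin{equation}\label{H2}
\|Q_\eps\|_{H^2}+\|f_\eps'(Q_\eps)\|_2\le C\gamma .
\end{equation}

\medskip
\textbf{Step 3: limit $\eps\to0$.} Along a subsequence, $Q_\eps$ converges weakly in $H^2$ and uniformly to some $\widetilde Q$. Since $f_\eps\ge f_{\eps_0}$ for $\eps\le\eps_0$, we have
\begin{equation}\label{lsc}
f(\widetilde Q(x))\le\liminf_{\eps\to0}f_\eps(Q_\eps(x))\qquad\text{for every }x .
\end{equation}
By Fatou's lemma and $f_\eps\le f$, the function $\widetilde Q$ minimizes \eqref{aux}. Thus $\widetilde Q=Q$. As $f(Q)\in L^1$, we have $Q\in\cD$ almost everywhere, and at such points $f_\eps'(Q_\eps)\to f'(Q)$. By \eqref{H2}, this convergence also holds weakly in $L^2$. Passing to the limit in \eqref{EL} and \eqref{H2} proves (i).

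\medskip
\textbf{Step 4: entropy inequality with the Newton weight.} Assume the hypotheses of (ii), where we may take $p<\infty$. Constants may now depend on $p$ and $M$.

By (i), $Q$ is bounded in $C^{1/2}(\overline\Omega)$, and $Q=Q_D$ on $\pa\Omega$. So there are a radius $r>0$ and a compact subset of $\cD$, both controlled by the data, such that $Q(x)$ lies in this set whenever $\operatorname{dist}(x,\pa\Omega)\le2r$. It remains to consider a point $x_0$ with $\overline{B_{2r}(x_0)}\subset\Omega$. On the torus, any small fixed $r$ will do. We translate $x_0$ to the origin.

Choose $\eta\in C_c^\infty(B_{2r})$ with $\eta=1$ on $B_r$. Then $\Delta(\eta^2/|x|)=-4\pi\delta_0+\chi$ with $\chi\in C_c^\infty(B_{2r})$. The function $f_\eps(Q_\eps)$ belongs to $W^{2,p}_{\rm loc}$, and by \eqref{EL},
\[
\Delta f_\eps(Q_\eps)=\sum_kf_\eps''(Q_\eps)[\pa_kQ_\eps,\pa_kQ_\eps]+(\cL Q_\eps+g_\eps)\cdot\Delta Q_\eps .
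\]
Multiplying by $\eta^2/|x|$ and integrating, we obtain the rigorous form of \eqref{formal}:
\begin{align*}
4\pi f_\eps(Q_\eps(0))&+\int\frac{\eta^2}{|x|}\Big(\sum_kf_\eps''(Q_\eps)[\pa_kQ_\eps,\pa_kQ_\eps]+\cL Q_\eps\cdot\Delta Q_\eps\Big)dx\\
&=\int\chi f_\eps(Q_\eps)\,dx-\int\frac{\eta^2}{|x|}\,g_\eps\cdot\Delta Q_\eps\,dx .
\end{align*}
Let $V=\eta Q_\eps$. The differences $\cL V-\eta\cL Q_\eps$ and $\Delta V-\eta\Delta Q_\eps$ vanish in $B_r$. By \eqref{H2}, replacing $\eta\cL Q_\eps$ and $\eta\Delta Q_\eps$ by $\cL V$ and $\Delta V$ changes the integrals by at most a constant. We drop the dissipation and use \eqref{H1} and \eqref{weight2}:
\[
4\pi f_\eps(Q_\eps(0))+c_A\int\frac{|\Delta V|^2}{|x|}\,dx\le C+\Big(\int\frac{\eta^2|g_\eps|^2}{|x|}\,dx\Big)^{1/2}\Big(\int\frac{|\Delta V|^2}{|x|}\,dx\Big)^{1/2}.
\]
All integrals are finite because $p>3$. For the same reason, the first integral on the right is at most $C\|g_\eps\|_p^2\le C$. Young's inequality gives $f_\eps(Q_\eps(0))\le C$, and \eqref{lsc} yields (ii).
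\end{proof}

An equilibrium satisfies the hypotheses of Proposition~\ref{prop.main} with $g=\kappa Q$ and $|g|\le\kappa$. Its values therefore lie in a fixed sublevel set of $f$, which is compact in $\cD$. This gives the lower bound for $\lambda_{\min}$, and the upper bound for $\lambda_{\max}$ follows because $Q$ is traceless. Finally, $Q$ is H\"older continuous and $f'$ is smooth near its range. The Schauder estimates for \eqref{stat} then give $Q\in C^\infty(\overline\Omega)$. Theorem~\ref{thm.stat} is proved. \hfill$\Box$

\begin{remark}
Theorem~\ref{thm.stat} remains true if we add to \eqref{energy} a cholesteric term, that is, a multiple of $\epsilon_{ijk}Q_{il}\pa_jQ_{kl}$, or a term $Q\cdot F$ with a smooth external field $F$. An equilibrium then satisfies $g\in\pa\varphi(Q)$ with $|g|\le C(1+|\na Q|)$. Proposition~\ref{prop.main}(i) and interpolation bound $Q$ in $H^2$. Hence $g$ is bounded in $L^6$, and part (ii) applies.
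\end{remark}

\section{Proof of Theorem~\ref{thm.flow}}\label{sec.flow}

We may assume that $t_0\le1/2$. The constants in this section depend on $t_0$, but not on $Q^0$. For $0<h<1/2$, let $v(t)=(Q(t+h)-Q(t))/h$. This function is bounded and belongs to $H^1_{\rm loc}((0,\infty);L^2)$. By \eqref{flow.sub} and Proposition~\ref{prop.main}(i), for almost every $t$ we have $v(t)\in H^2\cap H^1_0$ and
\[
\pa_tv-\cL v+\frac{f'(Q(t+h))-f'(Q(t))}h=\kappa v .
\]
The scalar product of the third term with $v$ is pointwise nonnegative. Testing with $|v|^{q-2}v$, where $q\ge2$, we obtain
\begin{equation}\label{Lq}
\frac1q\frac d{dt}\|v\|_q^q+a(v,|v|^{q-2}v)\le\kappa\|v\|_q^q .
\end{equation}

By \eqref{brezis}, there is $t_1\in(t_0/3,2t_0/3)$ with $\|v(t_1)\|_2\le C$, where $C$ does not depend on $h$. Inequality \eqref{Lq} with $q=2$, together with \eqref{coercive}, gives
\begin{equation}\label{vH1}
\int_{2t_0/3}^{t_0}\|v\|_{H^1}^2\,dt\le C .
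\end{equation}
So far we have only used $A>-3/2$. Since the flow can be restarted at any time, \eqref{vH1} implies
\begin{equation}\label{L6}
\pa_tQ\in L^2_{\rm loc}((0,\infty);L^6(\Omega)).
\end{equation}

Now let $p\in(3,6]$ be given by Lemma~\ref{lem.p}. By \eqref{vH1}, there is $t_2\in(2t_0/3,t_0)$ with $\|v(t_2)\|_p\le C$. Inequality \eqref{Lq} with $q=p$ then yields $\|v(t_0)\|_p\le C$. Applying this to the solution with initial datum $Q(t-t_0)$, we find that $\|v(t)\|_p\le C$ for all $t\ge t_0$. Letting $h\to0$ gives
\[
\|\kappa Q(t)-\pa_tQ(t)\|_p\le C\qquad\text{for a.e. }t\ge t_0 .
\]

For these times, Proposition~\ref{prop.main} shows that $\|Q(t)\|_{H^2}\le C$ and that $Q(t)$ takes values in a fixed compact subset of $\cD$. Since $Q\in C([0,\infty);L^2)$, both statements hold for every $t\ge t_0$. This is the asserted lower bound for $d(Q)$. As $t_0$ is arbitrary, $f'(Q)$ is locally bounded on $(0,\infty)\times\overline\Omega$. Smoothness follows from the $L^q$ and Schauder estimates for the linear parabolic operator $\pa_t-\cL$. \hfill$\Box$

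\section{Proof of Theorem~\ref{thm.large}}\label{sec.large}

By \eqref{flow.sub} and \eqref{L6}, it is enough to consider a function $Q$ with $g\in\pa\varphi(Q)$ for some $g\in L^6$. Proposition~\ref{prop.main}(i) shows that $Q\in H^2$, so $Q$ is continuous. A state in $\pa\cD$ whose smallest eigenvalue is double has the form $e\otimes e-\frac13I$. We therefore suppose, for contradiction, that $Q(x_0)\in\pa\cD$ has a simple smallest eigenvalue, with unit eigenvector $n$. The point $x_0$ is interior, and we translate it to the origin. Let $N=n\otimes n-\frac13I$.

\medskip
\textbf{Step 1: a positive kernel.} Let $\Phi:\R^3\setminus\{0\}\to\cS$ be the inverse Fourier transform of
\[
|\xi|^{-1}\big(1+AR(\xi/|\xi|)\big)^{-1}N .
\]
It is smooth and homogeneous of degree $-2$. We claim that
\begin{equation}\label{kernel}
|\Phi(x)|\le C|x|^{-2},\qquad N\cdot\Phi(x)\ge c|x|^{-2}\quad\text{with }c>0 .
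\end{equation}
Only the second bound needs a proof. For $|\xi|=1$, formula \eqref{spec} gives
\[
(1+AR(\xi))^{-1}=c_0+c_1(E_1+E_2)+c_2E_2,
\]
where
\[
c_0=\frac1{1+2A/3}>0,\qquad c_1=\frac1{1+A/2}-c_0\ge0,\qquad c_2=1-\frac1{1+A/2}\ge0 .
\]
With $\sigma=1-(n\cdot\xi)^2$, we have $|N|^2=\frac23$, $|E_1N|^2=2\sigma(1-\sigma)$ and $|E_2N|^2=\frac12\sigma^2$. Hence
\begin{equation}\label{symbol}
N\cdot(1+AR(\xi))^{-1}N=\tfrac23c_0+c_1\big(2\sigma-\tfrac32\sigma^2\big)+\tfrac12c_2\sigma^2 .
\end{equation}
For a smooth even function $k$ on $S^2$, the Fourier transform of $|x|^{-2}k(x/|x|)$ equals $2\pi^2|\xi|^{-1}$ times the mean of $k$ over the great circle orthogonal to $\xi$. This follows by integrating in polar coordinates. Write $y=n\cdot\omega$. The means of $y^2$ and $y^4$ over that circle are $\sigma/2$ and $3\sigma^2/8$. Comparing with \eqref{symbol}, we find
\[
2\pi^2|x|^2\,N\cdot\Phi(x)=\tfrac23c_0+4c_1y^2(1-y^2)+\tfrac43c_2y^4\ge\tfrac23c_0 ,\qquad \omega=x/|x|.
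\]
This proves \eqref{kernel}.

\medskip
\textbf{Step 2: weighted bound for the singularity.} Let $\Lambda=-f'(Q)\in L^2$. By Lemma~\ref{lem.BM}, the continuity of $Q$ and \eqref{kernel}, there is a ball $B$ around the origin such that, for almost every $x\in B$ and all $z\ne0$,
\begin{equation}\label{cone}
\Phi(z)\cdot\Lambda(x)\ge c|z|^{-2}|\Lambda(x)|,\qquad|\Lambda(x)|\,d(Q(x))\ge c .
\end{equation}
Choose $0\le\eta\in C_c^\infty(B)$ with $\eta=1$ near the origin. Put $U=\eta\,(Q-Q(0))$ and $u=N\cdot U$. Then $u\in H^2(\R^3)$, $u(0)=0$, and
\[
u=\eta\,(n\cdot Qn+\tfrac13)\ge\eta\,d(Q)\ge0 .
\]
Moreover, $-\cL U=\eta\Lambda+h$, where $h\in L^6$ has compact support. Taking Fourier transforms and using \eqref{kernel} and \eqref{cone}, we obtain, almost everywhere in $\R^3$,
\[
(-\Delta)^{1/2}u=\int\Phi(\cdot-x)\cdot(\eta\Lambda+h)(x)\,dx\ge c\,|\cdot|^{-2}*(\eta|\Lambda|)-C .
\]

Let $p_s(x)=\pi^{-2}s\,(s^2+|x|^2)^{-2}$ be the Poisson kernel, whose Fourier transform is $e^{-s|\xi|}$. Since $\hat u\in L^1$,
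\[
u(0)-(p_s*u)(0)=\int_0^s\big(p_\tau*(-\Delta)^{1/2}u\big)(0)\,d\tau .
\]
Dividing by $s$ and using $u(0)=0$, we arrive at
\[
\int\frac{p_s}s\,\eta\,d(Q)\,dx+c\int\Big(\frac1s\int_0^sp_\tau*|\cdot|^{-2}\,d\tau\Big)\eta|\Lambda|\,dx\le C .
\]
Fatou's lemma as $s\to0$ gives
\[
\int\eta\,\Big(\frac{d(Q)}{|x|^4}+\frac{|\Lambda|}{|x|^2}\Big)dx<\infty .
\]
By the second inequality in \eqref{cone} and the inequality of arithmetic and geometric means, the integrand is at least $c\,\eta\,|x|^{-3}$. This function is not integrable in $\R^3$, which is the desired contradiction. \hfill$\Box$

\section{Appendix}

\subsection{Relation to the Frank constants}
Let $Q=s(n\otimes n-\frac13I)$ with a constant $s$ and a unit vector field $n$. Then
\[
|\na Q|^2=2s^2|\na n|^2,\qquad|\Div Q|^2=s^2\big((\Div n)^2+|n\times\curl n|^2\big).
\]
Up to a null Lagrangian, $|\na n|^2$ equals $(\Div n)^2+(n\cdot\curl n)^2+|n\times\curl n|^2$. The splay, twist and bend moduli of \eqref{elastic} are therefore
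\[
K_1=K_3=(2+A)L_1s^2,\qquad K_2=2L_1s^2 .
\]
Thus $K_1/K_2=1+A/2$.

\subsection{A convex problem with a contact point}
The following example belongs to the tradition of equivariant singular minimizers; see \cite{SY}. Its energy is not of Landau--de Gennes type, and we do not claim that its potential is smooth.

\begin{proposition}[Contact in three dimensions]\label{prop.example}
There exist a positive definite quadratic form $W$ on $\R^{15\times3}$, a bounded open convex set $\mathcal K\subset\R^{15}$, and a convex function $F:\mathcal K\to\R$ tending to infinity at $\pa\mathcal K$, with the following property. Some Lipschitz map $u$ on the unit ball $B_1\subset\R^3$ minimizes $\int_{B_1}(W(\na u)+F(u))\,dx$ for its own boundary values and has finite energy. It satisfies $u(x)\in\mathcal K$ for $0<|x|\le1$, but $u(0)\in\pa\mathcal K$.
\end{proposition}

\begin{proof}
Let $\mathcal H_l$ be the space of symmetric traceless $l$-tensors on $\R^3$, and identify $\R^{15}$ with $\mathcal H_0\oplus\mathcal H_2\oplus\mathcal H_4$. Let $Z_l(\omega)$ be the traceless part of $\omega^{\otimes l}$, normalized to unit length. Its entries are spherical harmonics of degree $l$, and $Z_l(\omega)\cdot Z_l(\omega')=P_l(\omega\cdot\omega')$, where $P_l$ is the Legendre polynomial. By \eqref{grad}, suitable multiples $D_+$ of the symmetric traceless gradient and $D_-$ of the divergence satisfy, for radial $v$,
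\[
D_+(vZ_l)=\big(v'-lv/r\big)Z_{l+1},\qquad D_-(vZ_l)=\big(v'+(l+1)v/r\big)Z_{l-1}.
\]
For maps $u=(u_0,u_2,u_4)$ and a small $\eps>0$, define
\[
W(\na u)=2|D_-u_2-2D_+u_0|^2+\tfrac12|D_-u_4+4D_+u_2|^2+\tfrac\eps2|\na u|^2 ,
\]
and consider $u(r\omega)=r\,(Z_0,Z_2,Z_4)(\omega)$. For this map, the expressions inside the first two squares equal $2Z_1$ and $2Z_3$.

By equivariance and homogeneity, the first variation of $\int W$ at $u$ is a function of the form $r^{-1}\Xi(\omega)$, with $\Xi=(a_0Z_0,a_2Z_2,a_4Z_4)$. There is no contribution at the origin, because $\na u$ is bounded. We find the coefficients from the variations $\phi_l(r)Z_l$. For $\eps=0$,
\begin{align*}
\sum_la_l\int\phi_l\,r\,dr
&=\int\Big[8\Big(\phi_2'+\frac{3\phi_2}r-2\phi_0'\Big)+2\Big(\phi_4'+\frac{5\phi_4}r+4\phi_2'-\frac{8\phi_2}r\Big)\Big]r^2dr\\
&=\int(32\phi_0-24\phi_2+6\phi_4)\,r\,dr .
\end{align*}
For general $\eps$, we thus have $(a_0,a_2,a_4)=(32,-24,6)+\eps(-2,4,18)$. Let $k=\sum_la_lP_l$. When $\eps=0$,
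\[
k(t)=14+\tfrac14(1-t^2)(129-105t^2).
\]
Hence, for small $\eps>0$, we have $k(t)\ge k(1)>0$ on $[-1,1]$.

The function $m(v)=\min_\omega\Xi(\omega)\cdot v$ is concave on $\R^{15}$. Since $\Xi(\omega')\cdot u(r\omega)=rk(\omega\cdot\omega')$, we have $m(u(r\omega))=\Xi(\omega)\cdot u(r\omega)=rk(1)$. The function $F_0=-k(1)\log m$ is convex on $\{m>0\}$, and for $x=r\omega\ne0$,
\[
F_0(v)\ge-k(1)\log(\Xi(\omega)\cdot v)\ge F_0(u(x))-r^{-1}\Xi(\omega)\cdot(v-u(x)) .
\]
Let $\mathcal K=\{m>0\}\cap\{|v|<3\}$. Define $F$ by adding to $F_0$ a nonnegative convex function that vanishes for $|v|\le2$ and tends to infinity as $|v|\to3$. As $|u|\le\sqrt3$ on $B_1$, the vector $-r^{-1}\Xi(\omega)$ is a subgradient of $F$ at $u(x)$. It cancels the first variation of $\int W$, so $u$ is a minimizer by convexity. Finally, $F(u(x))=-k(1)\log(k(1)|x|)$ is integrable, and $u(0)=0\in\pa\mathcal K$.
\end{proof}

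\end{document}
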